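\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dV}{\,dV}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf At what order do conserved geometric tensors stop coming from
actions? The answer in $D=2$}\\[8mm]
{\sc Abstract}
\end{center}
{\small
\begin{quote}
The metric variation of an invariant action is identically conserved. The
converse was recently shown to fail at high derivative order. We find exactly
where it fails in $D=2$, for any signature. Every identically conserved
symmetric tensor depending smoothly on the metric and its first seven
derivatives is the variation of an invariant action, given explicitly by its
trace. Seven is optimal, since there is a polynomial counterexample of order
eight. If singular coefficients are admitted, the threshold drops by exactly
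one. Sixth order tensors are still locally Lagrangian, while the seventh order
obstructions form a family with six arbitrary functions of $R$ and
$(\partial R)^2$, which we determine completely.
\end{quote}}

\section{Introduction}

By Noether's second theorem, coordinate invariance of an action makes its
metric variation identically conserved. Whether every identically conserved
symmetric tensor built locally from the metric arises in this way is the
gravitational case of Takens' problem \cite{T}. The answer depends on the
\emph{order} of the tensor, the highest derivative of the metric that it
contains. It is yes in all $D$ at order two \cite{L} and, allowing
Chern--Simons actions, at order three \cite{AP}. In $D=2$, Deser and Pang
\cite{DP} reached order six, starting from a special decomposition of the
tensor that was later questioned (see \cite{Ha} and the discussion in
\cite{NN}). All-order proofs were then proposed \cite{D}, but Navarro and
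Navarro \cite{NN} refuted them with a polynomial counterexample of order $4D+3$,
hence eleven in $D=2$. They also announce an example of order eight on surfaces.
They defer the question whether eight is optimal to a paper in preparation, and
state no answer.

The question has a physical side. A geometric term added to the gravitational
field equations must be conserved if matter is. The lowest order of a
counterexample therefore tells us how far one can go before deriving such terms
from an action loses generality.

We determine this order in $D=2$. Our tensors $X^{\mu\nu}$ are symmetric and
\emph{natural}: their components in an oriented orthonormal frame are smooth
functions of those of $R,\nabla R,\nabla\nabla R,\dots$ Parity-odd terms are
allowed, and neither polynomiality nor any other ansatz is assumed. We call $X$
\emph{regular} if it is defined for all values of its arguments, as in
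\cite{AP,NN}. Otherwise it is defined on an open set of them and may, for
instance, have poles. For any signature we prove the following.

\begin{itemize}
\item[(A)] \emph{Every regular conserved $X$ of order at most seven has order at
most six, and is the metric variation of $\int L\dV$ with
\begin{equation}\label{action}
L=\tau_0-\int_1^\infty\big(\tau[tg]-\tau_0\big)\,dt ,\qquad
\tau[g]=g_{\mu\nu}X^{\mu\nu}[g].
\end{equation}
Here $\tau_0$ is the value of $\tau$ in flat space, and $L$ is a regular scalar.}
\item[(B)] \emph{Every conserved $X$ of order at most six, regular or not, is
locally Lagrangian. Near generic values of its arguments, every conserved $X$ of
order seven is uniquely the sum of a locally Lagrangian tensor of order at most
six and a member of the family \eqref{family} below. This family has six
arbitrary functions of two variables. Its nonzero members have order seven and
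are not locally Lagrangian.}
\end{itemize}
We also verify that the polynomial tensor \eqref{eight}, of order eight, is
conserved and not Lagrangian. It is built on the three scalars announced in
\cite{NN}, and we claim no priority for it. The least order of a counterexample
is thus exactly eight among regular tensors, and exactly seven when
singularities are allowed.

We first set up the integrability condition, then exhibit the counterexamples,
and finally prove that there are no others below order eight.

\section{Variations}

Let $h,k$ be compactly supported variations of $g_{\mu\nu}$, and write
$X(h)=\int X^{\mu\nu}h_{\mu\nu}\dV$. A quantity has order at most $m$ if its
variation contains at most $m$ derivatives of $h$. The \emph{symbol} of an
operator is its highest derivative part with $\nabla$ replaced by a covector
$\xi$. Thus
\begin{equation}
r\equiv\delta_hR=\nabla^\mu\nabla^\nu h_{\mu\nu}
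-\big(\Box+\tfrac12R\big)h^\mu{}_\mu
\end{equation}
has symbol $O^{\mu\nu}(\xi)=\xi^\mu\xi^\nu-g^{\mu\nu}\xi^2$. We will often use
the following fact:
\begin{equation}\label{div}
\begin{gathered}
\text{a symmetric polynomial $f^{\mu\nu}(\xi)$ with $\xi_\mu f^{\mu\nu}=0$}\\
\text{is a polynomial multiple of $O^{\mu\nu}(\xi)$.}
\end{gathered}
\end{equation}
Indeed, the two equations force $(f^{11},f^{12},f^{22})$ to be a multiple of
$(\xi_2^2,-\xi_1\xi_2,\xi_1^2)$. In particular, if an $m$th order operator on
$h$ contains at most $m$ derivatives of $v$ when $h=\Lie_vg$, its symbol is
divisible by $O$.

Let $X$ be conserved and of order at most seven. The seventh order symbol of
$\delta_hX^{\mu\nu}$ is transverse on its $h$ indices by naturality, and on
$\mu\nu$ by conservation. So it equals $\pi(\xi)\,O\otimes O$, with $\pi$ cubic.
Now $X$ is locally Lagrangian if and only if its Helmholtz form
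\begin{equation}
H(h,k)=\delta_hX(k)-\delta_kX(h)=\int h\cdot\mathcal Hk\dV
\end{equation}
vanishes \cite{A}. The operator $\mathcal H$ is the adjoint of the
linearization of the density $\sqrt{|g|}X$, minus that linearization. It has
order at most seven, with symbol
\begin{equation}\label{pdef}
p(\xi)\,O\otimes O,\qquad p=-2\pi .
\end{equation}
Conservation says that $X(\Lie_vg)=0$. Varying this gives
$\delta_kX(h)=-X(\Lie_vk)$ at $h=\Lie_vg$, while naturality gives
$\delta_hX(k)=-X(\Lie_vk)$ there. Hence, as in \cite{AP,DP},
\begin{equation}\label{gauge}
H(\Lie_vg,k)=0 .
\end{equation}

Where $T\equiv(\partial R)^2\ne0$, put $N=\sqrt T$ and $e_1=\nabla R/N$, and let
$e_2$ be the orthogonal unit vector fixed by the orientation. To treat all
signatures together, we let each of $N,e_1,e_2$ be real or imaginary, so that
$g(e_a,e_b)=\delta_{ab}$. Coefficients may then be complex. This is harmless,
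since the real and imaginary parts of a conserved tensor are separately
conserved. For a scalar $f$ write $f_a=e_a(f)$, and set
\begin{equation}
U^i=(x,J,y)=(R_{;11},R_{;12},R_{;22}),\qquad
\sigma^i(\xi)=(\xi_1^2,\xi_1\xi_2,\xi_2^2).
\end{equation}
The orders of $R$, $N$, $U^i$ and $U^i_a$ are $2$, $3$, $4$ and $5$.
Differentiating $\nabla R=Ne_1$ gives $\nabla_ae_1=\omega_ae_2$ and
$\nabla_ae_2=-\omega_ae_1$, with
\begin{equation}\label{frame}
R_1=N,\quad R_2=0,\quad N_1=x,\quad N_2=J,\quad \omega_1=J/N,\quad\omega_2=y/N .
\end{equation}
Apply $[e_1,e_2]=-\omega_1e_1-\omega_2e_2$ to $N$, and use the Gauss equation
$d\omega(e_1,e_2)=-R/2$. This yields
\begin{equation}\label{syz}
x_2-J_1=\frac{J(x+y)}N,\qquad J_2-y_1=\frac{RN}2+\frac{2J^2+y^2-xy}N .
\end{equation}

We call \emph{generic} the dense set $N\neq0$, $J\ne0$. There natural scalars
are functions of independent variables: $R,N,x,J,y$ and the frame components of
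the symmetrized higher derivatives of $R$. A \emph{box} is a generic product of
intervals in these variables, each on its real or imaginary axis.

Since $(dR\wedge dN)(e_1,e_2)=NJ$, the scalars $R,N$ serve as intrinsic
coordinates on the generic set, in the manner of Komar \cite{K}. Define the
vector $v(h)$ by $v\cdot\nabla R=\delta_hR$ and $v\cdot\nabla N=\delta_hN$, and
put
\begin{equation}
\tilde h=h-\Lie_{v(h)}g,\qquad
A^i(h)=\delta_{\tilde h}U^i=\delta_hU^i-v(h)\cdot\nabla U^i .
\end{equation}
These are gauge invariant, that is, they vanish for $h=\Lie_vg$. Up to terms
with at most two derivatives of $h$, we have $\delta N=r_1$,
$\delta e_1=(r_2/N)e_2$, $\delta e_2=-(r_2/N)e_1$ and $v(h)=(r_1/J)e_2$. To the
same accuracy, therefore,
\begin{equation}\label{A}
A^i(h)=\big[\sigma^i(\nabla)+\rho^i(\nabla)\big]r ,\qquad
\rho^i(\xi)=\frac{\xi_2}{N}\,(2J,\;y-x,\;-2J)^i-\frac{\xi_1}{J}\,U^i_2 .
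\end{equation}
The omitted terms have coefficients of order at most five.

All the Helmholtz forms we meet will be of the type
\begin{equation}\label{HC}
H_C(h,k)=\int c_{ij}A^i(h)A^j(k)\dV,\qquad
c_{ij}=-c_{ji},\quad(c_{xJ},c_{xy},c_{Jy})=(\alpha,\beta,\gamma).
\end{equation}
Let $C$ be the symmetric tensor with
$C(\xi,\xi)=\alpha\xi_1^2+2\beta\xi_1\xi_2+\gamma\xi_2^2$, and let
$\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. Then
$c_{ij}\sigma^i(\xi)\sigma^j(\eta)=(\xi\wedge\eta)\,C(\xi,\eta)$. The
$\sigma\sigma$ part of \eqref{HC} is thus
$\int\varepsilon^{ac}C^{bd}r_{;ab}s_{;cd}\dV$, where $s=\delta_kR$ and
$\varepsilon^{12}=1$. Integrate the derivatives off $r$. The term with four
derivatives on $s$ reduces to curvature times two, so $H_C$ has order at most
seven. The terms with three derivatives on $s$ give its symbol \eqref{pdef}:
\begin{equation}\label{p}
p(\xi)=\xi_2(\nabla_1C)(\xi,\xi)-\xi_1(\nabla_2C)(\xi,\xi)
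+2c_{ij}\sigma^i(\xi)\rho^j(\xi).
\end{equation}
Here
\[
(\nabla_aC)(\xi,\xi)=\alpha_a\xi_1^2+2\beta_a\xi_1\xi_2+\gamma_a\xi_2^2
+2\omega_a\big[(\alpha-\gamma)\xi_1\xi_2+\beta(\xi_2^2-\xi_1^2)\big].
\]
The coefficients of $\xi_1^3$ and $\xi_1^2\xi_2$ in $p$ are accordingly
\begin{align}
p^{111}&=-\alpha_2-\frac2J(\alpha J_2+\beta y_2)+\frac{2\beta y}N ,\label{p0}\\
p^{112}&=\alpha_1-2\beta_2+\frac2J(\alpha x_2-\gamma y_2)
+\frac2N(\gamma y-\alpha x-3\beta J).\label{p1}
\end{align}

Finally, suppose that $C$ has order at most four. Let $q(\xi,\eta)$ be the
derivative of $p(\xi)$ with respect to $R_{;abc}$ in the direction
$\eta_a\eta_b\eta_c$. This shift changes $U^i_a$ by $\eta_a\sigma^i(\eta)$. With
$\partial_\eta\equiv\sigma^i(\eta)\,\partial/\partial U^i$, equation \eqref{p}
gives
\begin{equation}\label{q}
q=-(\xi\wedge\eta)F,\qquad
F=\partial_\eta C(\xi,\xi)+\frac2J\,\xi_1\eta_2\,C(\xi,\eta)
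=F_{ij}\sigma^i(\xi)\sigma^j(\eta),
\end{equation}
where
\begin{equation}\label{F}
(F_{ij})=\begin{pmatrix}
\partial_x\alpha&\partial_J\alpha+2\alpha/J&\partial_y\alpha+2\beta/J\\
2\partial_x\beta&2\partial_J\beta+2\beta/J&2\partial_y\beta+2\gamma/J\\
\partial_x\gamma&\partial_J\gamma&\partial_y\gamma
\end{pmatrix}.
\end{equation}

\section{Counterexamples}

We use the Jacobian construction of \cite[Prop.~2.1]{NN}, in the following
form. For any functions $\lambda_i(R,N,U)$, define a natural tensor by
integrating by parts in
\begin{equation}\label{Xl}
X_\lambda(h)=\int J\lambda_iA^i(h)\dV .
\end{equation}
It is conserved because the $A^i$ are gauge invariant. Its Helmholtz form is
$H_C$ with
\begin{equation}\label{curl}
c_{ij}=J(\partial_i\lambda_j-\partial_j\lambda_i).
\end{equation}
To see this, evaluate the three-form
$\Omega=N^{-1}\lambda_i\,dU^i\wedge dR\wedge dN$ on the family $g+sh+tk$, with
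$d$ acting on $s,t$ as well as on the surface. A three-form restricts to zero on
the surface, so in the contractions below we may replace $\partial_s$ by
$\partial_s-v(h)$ and $\partial_t$ by $\partial_t-v(k)$. These vectors
annihilate $R$ and $N$, and give $A^i$ on $U^i$. Hence
$\int\iota_{\partial_s}\Omega=X_\lambda(h)$, up to a constant factor depending
on the signature. By Stokes' theorem,
$H(h,k)=\int\iota_{\partial_t}\iota_{\partial_s}d\Omega$ with the same factor,
and this is \eqref{curl}.

In general $X_\lambda$ has order eight. Write $\lambda(\xi)=\lambda_i\sigma^i(\xi)$.
By \eqref{A}, up to terms of order seven, $X_\lambda$ is the adjoint of
$\delta R$ applied to the scalar
$\nabla_a\nabla_b(J\lambda^{ab})+e_1(\lambda_iU^i_2)$, where
$\lambda^{ab}\xi_a\xi_b=\lambda(\xi)$. Its eighth order symbol is therefore
$O\otimes O$ times
\begin{equation}\label{s8}
\partial_\xi\big(J\lambda(\xi)\big)+\xi_1\xi_2\lambda(\xi)
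=J^{-1}\partial_\xi\big(J^2\lambda(\xi)\big).
\end{equation}

This symbol can be made to vanish. Let $\phi(y)$ and $\psi(x)$ be polynomials of
degree at most two, whose six coefficients are arbitrary smooth functions of
$R,N$. Primes will denote derivatives in $y$ and $x$ respectively. Choose
\[
2J^2\lambda(\xi)=\xi_1^2\,\phi(y-J\xi_2/\xi_1)-\xi_2^2\,\psi(x-J\xi_1/\xi_2).
\]
Both arguments are annihilated by $\partial_\xi$, so \eqref{s8} is zero. We
obtain conserved tensors of order at most seven,
\begin{equation}\label{family}
X_{\phi\psi}(h)=\frac12\int\Big[\Big(\frac\phi J-\frac{J\psi''}2\Big)A^x
+(\psi'-\phi')A^J+\Big(\frac{J\phi''}2-\frac\psi J\Big)A^y\Big]\dV .
\end{equation}
The simplest is $\int J^{-1}A^x\dV$. By \eqref{curl}, their Helmholtz forms have
\begin{equation}\label{sol}
\alpha=\frac\phi{J^2}+\frac{\psi''}2,\qquad
\beta=-\frac{\phi'+\psi'}{2J},\qquad
\gamma=\frac\psi{J^2}+\frac{\phi''}2 .
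\end{equation}
The key property of this family is the following.

\medskip\noindent
(P) \emph{Let $p$ be the symbol of $H_C$ for \eqref{sol} on a box. Suppose
either that $p=0$, or that the box reaches $J=0$ and $p$ extends smoothly
there. Then $\phi=\psi=0$.}
\medskip

Under either hypothesis, a coefficient of $p$ or of $F$ must vanish if it has
the form $J^{-n}f$ with $n>0$ and $f$ independent of $J$. By \eqref{F}, one
coefficient of $F$ is $\partial_J\gamma=-2\psi/J^3$. So $\psi=0$. Now insert
\eqref{sol} in \eqref{p0} and \eqref{p1}, using \eqref{frame} and \eqref{syz}.
The fifth order terms cancel, and with
$\mathcal E\equiv\partial_N\phi+y\phi'/N$ we find
\begin{align}
p^{111}&=-\frac{\mathcal E}{J},\\
p^{112}&=\frac1{J^2}\Big[x\mathcal E+N\partial_R\phi+\frac{2y}N\phi
-\Big(\frac{RN}2+\frac{y^2}N\Big)\phi'\Big]+\partial_y\mathcal E .
\end{align}
The first equation gives $\mathcal E=0$, so that $\phi=f(R,\kappa)$ with
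$\kappa=y/N$. The second then gives
\begin{equation}\label{last}
N\,\partial_Rf+2\kappa f-\big(\tfrac12R+\kappa^2\big)\partial_\kappa f=0 .
\end{equation}
Since $N$ is independent of $R$ and $\kappa$, we have $\partial_Rf=0$.
Differentiating \eqref{last} in $R$ now gives $\partial_\kappa f=0$, and hence
$f=0$. This proves (P). In particular every nonzero $X_{\phi\psi}$ has $p\neq0$,
so it has order exactly seven and is not Lagrangian.

At order eight no denominators are needed. Let
$\{f,f'\}=\epsilon^{\mu\nu}\partial_\mu f\,\partial_\nu f'$, with $\epsilon$ the
Levi-Civita tensor, and let $P=\{R,T\}$. Take
\begin{equation}\label{X8}
X(h)=\int P\big(\{R,T\}\,\delta_h\Box R+\{T,\Box R\}\,\delta_hR
+\{\Box R,R\}\,\delta_hT\big)\dV .
\end{equation}
With $Y=P\{\Box R,R\}$ and $S=\Box P^2-2\nabla^\mu(Y\nabla_\mu R)+P\{T,\Box R\}$,
integration by parts gives
\begin{align}\label{eight}
X_{\mu\nu}={}&\big(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box-\tfrac12Rg_{\mu\nu}\big)S
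-Y\nabla_\mu R\nabla_\nu R\nonumber\\
&+\nabla_{(\mu}P^2\,\nabla_{\nu)}R
-\tfrac12g_{\mu\nu}\nabla^\lambda(P^2\nabla_\lambda R).
\end{align}
This is polynomial and parity even. For $h=\Lie_vg$, the bracket in \eqref{X8}
antisymmetrizes three gradients in two dimensions and so vanishes. Hence $X$ is
conserved.

On the generic set we may therefore replace $h$ by $\tilde h$ in \eqref{X8}.
This gives \eqref{Xl} with $\lambda_x=\lambda_y=\pm4N^4J$ and $\lambda_J=0$.
Then \eqref{s8} is nonzero, so the order is eight. Moreover $\alpha=\mp4N^4J$
and $\beta=0$, so $p^{111}=\pm4J^{-2}e_2(N^4J^3)$ by \eqref{p0}. This is nonzero
on a dense set, because it contains $J_2$. Thus \eqref{eight} is nowhere locally
Lagrangian.

\section{Necessity}

Let $X$ be any conserved tensor of order at most seven on a box. We show that
its Helmholtz form is that of some $X_{\phi\psi}$. All coefficients below are
natural scalars of finite order.

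\medskip\noindent\emph{Step 1. Every gauge invariant linear differential
operator $B(h)$ of order $m$ is a sum $M_iA^i(h)$, with differential operators
$M_i$ of order at most $m-4$. In particular $B=0$ if $m\le3$.}
In the language of \cite{Kh}, the $A^i$ form a complete compatibility operator
for the Killing equation.

By \eqref{div}, the symbol of $B$ is $O$ times a polynomial of degree $m-2$. If
$m\ge4$, this polynomial is a combination of the $\sigma^i$, and subtracting a
suitable $M_iA^i$ lowers the order. So we may assume $m\le3$.

The operators $\delta N$, $r_2$ and $r$ have symbols $\xi_1O$, $\xi_2O$ and $O$,
and contain at most one derivative of $v$ when $h=\Lie_vg$. Applying \eqref{div}
successively at orders three, two and one, we get
\[
B(h)=u^1\,\delta N+u^2\,r_2+f\,r+w^{ab}h_{ab}.
\]
Take $h=\Lie_vg$ at a point where $v=0$. Then
$u^2N\nabla_2v_1+2w^{ab}\nabla_av_b=0$ for arbitrary $\nabla v$. Antisymmetric
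$\nabla v$ gives $u^2=0$, and symmetric $\nabla v$ then gives $w=0$. For general
$v$ there remains $u^1dN+f\,dR=0$. Since $NJ\neq0$, we get $u^1=f=0$.

\medskip\noindent\emph{Step 2. $H=H_C$ for some $C$.}
By \eqref{gauge} and antisymmetry, $H(h,k)=H(\tilde h,\tilde k)$. The components
of $\tilde h$ are gauge invariant, so Step 1 and integration by parts give
\[
H(h,k)=\int A^i(h)\,M_{ij}A^j(k)\dV
\]
for some differential operators $M_{ij}$, of order $n$ say. Suppose $n\ge1$.
Label each top order term by its triple of monomials
$(\sigma^i,\ \xi_1^{n-l}\xi_2^l,\ \sigma^j)$.

The operators $e_2A^x-e_1A^J$ and $e_2A^J-e_1A^y$ are gauge invariant and of
order at most four. By Step 1 they are combinations of the undifferentiated
$A^i$. We may use these relations on the right factor, or on the left one after
an integration by parts. At the cost of lower order terms in $M$, they exchange
a $\xi_1$ or $\xi_2$ of the middle monomial with one of either neighbour.

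Because $n\ge1$, a factor $\xi_2$ can be passed from one end to the other
through the middle. So these moves connect any two triples with the same
product. The top order part of $M$ can thus be reduced to one term for each
product, with coefficients those of the polynomial $\sigma^iM_{ij}(\xi)\sigma^j$.
That polynomial, times $O\otimes O$, is the symbol of $\mathcal H$ at order
$8+n$, and so it vanishes. Hence $n$ can be lowered, and eventually $n=0$. Since
$H$ is antisymmetric, we may then replace $M_{ij}$ by its antisymmetric part.

\medskip\noindent\emph{Step 3. The symbol $p$ has order at most five, and its
derivative $q$ with respect to $R_{;abc}$ satisfies $q(\xi,\eta)=q(\eta,\xi)$.}
Here we use that $X$ itself, and not only $\mathcal H$, has order at most seven.
Work in coordinates with the density $\mathcal X=\sqrt{|g|}X$. In its second
variation $\delta_h\delta_k\mathcal X^{\mu\nu}$, replace derivatives of $h$ by
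$\xi$ and those of $k$ by $\eta$. The result is a polynomial $Q$ of degree at
most seven in each of $\xi,\eta$, symmetric under
$(\xi,h)\leftrightarrow(\eta,k)$. Let $Q_d$ be its part of highest total degree
$d$, and suppose $d\ge8$.

Vary the identity
$\partial_\mu\mathcal X^{\mu\nu}+\Gamma^\nu_{\mu\rho}\mathcal X^{\mu\rho}=0$
twice. The terms in which $\Gamma$ is varied have total degree at most eight, so
degree $d+1$ gives $(\xi+\eta)_\mu Q_d^{\mu\nu}=0$. Next vary the naturality
identity $\delta_{\Lie_vg}\mathcal X=\Lie_v\mathcal X$ along $k$. The terms
$\delta_{\Lie_vk}\mathcal X$ and $\Lie_v\delta_k\mathcal X$ have total degree at
most eight. So $Q_d$ vanishes on $h_{\mu\nu}=\xi_{(\mu}v_{\nu)}$, and likewise
in $k$. Three uses of \eqref{div} give
\[
Q_d^{\mu\nu}=\sqrt{|g|}\;\hat q(\xi,\eta)\,O^{\mu\nu}(\xi+\eta)\,
\big(O(\xi)\cdot h\big)\big(O(\eta)\cdot k\big).
\]
Here $\hat q$ is symmetric and has degree at most three in each argument. Hence
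$d\le12$.

The part of $Q$ of degree seven in $\xi$ is the $k$-variation of
$\sqrt{|g|}\,\pi\,O\otimes O$. Therefore $\delta_k\pi$ contains at most five
derivatives of $k$. Its fifth order symbol is $\hat q(\xi,\eta)\,O(\eta)\cdot k$
if $d=12$, and zero otherwise. As $\delta_kR_{;abc}$ has symbol
$\eta_a\eta_b\eta_c\,O(\eta)\cdot k$, we get $q=-2\hat q$ or $q=0$. In both
cases $q$ is symmetric.

\medskip\noindent\emph{Step 4. $C$ has the form \eqref{sol}.}
Suppose that $C$ had order $m\ge5$, and let $\dot C\neq0$ be the $m$th order
symbol of $\delta_kC$. The other coefficients in \eqref{p} have order at most
five. So $\delta_kp$ would have the nonzero symbol
$-(\xi\wedge\eta)\,\dot C(\xi,\xi)$ at order $m+1\ge6$, contradicting Step 3.
Thus $C$ depends only on $R,N,x,J,y$, and \eqref{q} applies. Symmetry of $q$
means that the matrix \eqref{F} is antisymmetric:
\begin{gather*}
\partial_x\alpha=\partial_y\gamma=\partial_J(J\beta)=0,\\
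\partial_J(J^2\alpha)=-2J^2\partial_x\beta,\qquad
\partial_J(J^2\gamma)=-2J^2\partial_y\beta,\qquad
\partial_y\alpha+\partial_x\gamma=-2\beta/J .
\end{gather*}
Treat $R,N$ as parameters and write $\beta=\chi(x,y)/J$. The first five
equations give $\partial_x^2\chi=\partial_y^2\chi=0$ and
\[
\alpha=-\partial_x\chi+\phi(y)/J^2,\qquad\gamma=-\partial_y\chi+\psi(x)/J^2 .
\]
The sixth splits by powers of $J$ into $\partial_x\partial_y\chi=0$ and
$\phi'+\psi'=-2\chi$. So $\chi$ is affine, $\phi$ and $\psi$ are quadratic, and
we have exactly \eqref{sol}.

\medskip\noindent\emph{Proof of} (B).
By Step 4, $X-X_{\phi\psi}$ has vanishing Helmholtz form. It is therefore
locally Lagrangian, and by \eqref{pdef} it has order at most six. The pair
$\phi,\psi$ is unique by (P). If $X$ has order at most six, then $p=0$, and (P)
gives $H=0$ on every box. Boxes cover a dense part of any domain, so
$\mathcal H=0$ throughout by continuity.

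\medskip\noindent\emph{Proof of} (A).
If $X$ is regular, we may take as boxes the whole regions on which $T$ has a
fixed sign and $J$ lies on a fixed half-axis. The frame is smooth wherever
$T\ne0$, so $p=-2\pi$ extends smoothly to $J=0$. By Step 4 and (P), $H=0$ on
each region, and by continuity everywhere. Hence $\pi=0$, and $X$ has order at
most six.

It remains to find the action. Under $g\to tg$ with $t=s^{-2}$, the orthonormal
components of $\nabla^nR$ are multiplied by $s^{n+2}$. Regularity lets us expand
at $s=0$. Since the only invariant symmetric tensors are multiples of the
metric,
\[
X^\mu{}_\nu[tg]=\big(\tfrac12\tau_0+c\,s^2R\big)\delta^\mu_\nu
+s^3\times\text{smooth},
\]
with $c$ constant. The connection does not depend on $t$, so each term of the
expansion is conserved, and $c=0$. The first term is the variation of
$\int\tau_0\dV$. Subtract it, so that $\tau_0=0$.

Apply $\mathcal H=0$ to the two-parameter family $t(g+\epsilon h)$. Writing
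$X_{tg}$ for the functional $X$ at the metric $tg$, this gives
\[
\partial_t\,X_{tg}(th)=\delta_h\int\tau[tg]\dV_g .
\]
Now $X_{tg}(th)=O(t^{-1/2})$ as $t\to\infty$, so integration from $1$ to
$\infty$ yields \eqref{action}. The integral there is a regular scalar, because
$\tau[tg]\,dt$ is $ds$ times a function smooth on $0\le s\le1$.

\section{Comments}

In $D=2$, the converse of Noether's theorem holds for regular tensors through
order seven and fails at order eight. Any conserved tensor that is a smooth
function of $R,\nabla R,\dots,\nabla^5R$, however nonlinear, comes from the
action \eqref{action}. The sixth order statement of \cite{DP} is recovered
without an ansatz, and for singular tensors it is the best possible one.

The two thresholds differ for a geometric reason. Conservation alone does allow
non-Lagrangian tensors of order seven, but all of them are singular where the
gradients of $R$ and $(\partial R)^2$ become parallel. Their denominators cannot
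be cleared at that order, since (B) lists every possibility.

Our results concern the order and not the total number of derivatives. The
latter is $24$ for \eqref{eight} and $22$ for the order eleven example of
\cite{NN}, and we have not determined its minimum. Nor do we claim anything for
$D\ge3$, where examples of order six in $D=3$ and five in $D\ge4$ are announced
in \cite{NN}. Our proof relies on \eqref{div}, which reduces each symbol to a
single scalar polynomial and is special to two dimensions.

\end{document}
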